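\documentclass[11pt]{article}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\FIO}{FIO}
\newcommand{\cFIO}{\overline{\operatorname{FIO}}}

\numberwithin{equation}{section}
\titleformat*{\section}{\Large\scshape\center}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
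\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Automorphisms of the Heisenberg-smooth operators\\ and the coarse symplectic geometry of phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $\ast$-automorphisms of the algebra of Heisenberg-smooth operators on $L^2(\RR^d)$ and of its norm closure, the Toeplitz algebra of the Fock space. We show that (1) every automorphism is implemented by a unitary which transports wave packets along a quasi-isometry of phase space, (2) a quasi-isometry occurs if and only if it preserves the symplectic area of loops up to an error linear in their length, and (3) both outer automorphism groups equal the group of these maps modulo bounded perturbations. Statement (2) amounts to Egorov's theorem and its converse, with no regularity assumed of the map. Its proof rests on a cancellation theorem for projections in uniform Roe algebras and on the computation of an index bundle.
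\end{abstract}

\tableofcontents

\section{Introduction}

An algebra of pseudodifferential operators is built from a phase space, and one may ask how much of that space the algebra remembers. For the classical calculus on a compact manifold, the answer is a theorem of Duistermaat and Singer \cite{DS}: Under a cohomological assumption, the order-preserving automorphisms are conjugations by Fourier integral operators, and hence come from canonical transformations. This paper solves the corresponding problem for the Heisenberg-smooth operators. We begin with the notation.

Let $d\geq1$, $\cH=L^2(\RR^d)$ and $\Xi=\RR^{2d}$. For $z=(x,\xi)$ and $w=(y,\eta)$ in $\Xi$, put $\sigma(z,w)=y\cdot\xi-x\cdot\eta$. The Weyl operators and their commutation relations are
\begin{align*}
W_zf(t)=e^{it\cdot\xi-ix\cdot\xi/2}f(t-x),\qquad W_zW_w=e^{i\sigma(z,w)/2}W_{z+w}.
\end{align*}
The shifts $\alpha_z(A)=W_zAW_z^\ast$ underlie Werner's quantum harmonic analysis \cite{Werner}. We write $C(\cH)$ and $C^\infty(\cH)$ for the algebras of all $A\in\mathcal L(\cH)$ for which $z\mapsto\alpha_z(A)$ is continuous, respectively smooth, in operator norm. Under the Bargmann transform, $C(\cH)$ becomes the Toeplitz algebra of the Fock space \cite{Fulsche}. The elements of $C^\infty(\cH)$ are called \emph{Heisenberg-smooth}, and they were identified by Cordes \cite{Cordes}:

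\begin{theorem*}[Cordes]
An operator is Heisenberg-smooth if and only if it is a pseudodifferential operator whose symbol is bounded together with all its derivatives.
\end{theorem*}

Fulsche and van Luijk \cite{FvL} derived this theorem from quantum harmonic analysis and extended it to other phase spaces. We will use the fact, recorded there, that $C^\infty(\cH)$ is a Fr\'echet algebra which is dense in $C(\cH)$ and spectrally invariant in $\mathcal L(\cH)$.

In $C^\infty(\cH)$, commutators are not of lower order than products. There is thus no principal symbol from which a canonical transformation could be read off. Moreover, inner automorphisms already blur phase space over bounded distances, so only its large-scale geometry can be intrinsic. We call two maps $\Xi\to\Xi$ \emph{close} if their difference is bounded. A map $\chi$ is a \emph{quasi-isometry} if $|\chi(z)-\chi(w)|\leq C(1+|z-w|)$ and if there is a second such map $\chi'$, a \emph{coarse inverse}, for which $\chi\circ\chi'$ and $\chi'\circ\chi$ are close to the identity. Fix a Schwartz function $\varphi$ of norm one and put $\varphi_z=W_z\varphi$. For a quasi-isometry $\chi$, let $\FIO(\chi)$ consist of all $U\in\mathcal L(\cH)$ with
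\begin{align}\label{eq:FIO}
|\langle U\varphi_z,\varphi_w\rangle|\leq C_N(1+|w-\chi(z)|)^{-N}\qquad\text{for all }N\in\NN,
\end{align}
and let $\cFIO(\chi)$ be its norm closure. By the inversion formula for the short-time Fourier transform, these classes do not depend on $\varphi$. For canonical transformations $\chi$, they are the Fourier integral operators of Tataru \cite{Tataru} and of Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR}; see also Bony \cite{Bony}. Known unitary examples include the metaplectic operators and, more generally, the propagators of real Hamiltonians whose derivatives of order at least two are bounded.

The symplectic area of a closed polygon $\gamma=(z_0,\dots,z_k)$, $z_k=z_0$, is $\area(\gamma)=\frac12\sum_{j=1}^k\sigma(z_{j-1},z_j)$. We denote the polygon with vertices $\chi(z_j)$ by $\chi(\gamma)$.

\begin{definition*}
A quasi-isometry $\chi$ is \emph{coarsely symplectic} if there is a constant $C$ such that
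\begin{align}\label{eq:CS}
|\area(\chi(\gamma))-\area(\gamma)|\leq Ck
\end{align}
for all $k$ and all closed polygons $\gamma$ with $k$ sides, each of length at most one. The set of closeness classes of such maps is denoted by $\CSp(\Xi)$.
\end{definition*}

Our main result, proved as Theorems \ref{thm:quant} and \ref{thm:out}, reads as follows. Here $\Out$ stands for the $\ast$-automorphisms modulo conjugations by unitaries of the algebra.

\begin{theorem*}
\begin{enumerate}[(1)]
\item The $\ast$-automorphisms of $C^\infty(\cH)$ are exactly the maps $A\mapsto UAU^\ast$, where $U$ is a unitary in $\FIO(\chi)$ for some quasi-isometry $\chi$. The same holds for $C(\cH)$ with $\cFIO(\chi)$.
\item Each of the classes $\FIO(\chi)$ and $\cFIO(\chi)$ contains a unitary if and only if $\chi$ is coarsely symplectic.
\item $\CSp(\Xi)$ is a group, and $\Out(C^\infty(\cH))\cong\Out(C(\cH))\cong\CSp(\Xi)$.
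\end{enumerate}
\end{theorem*}

The closest earlier results known to us concern uniform Roe algebras. \v{S}pakula and Willett \cite{SW} showed that, for spaces with property A, isomorphisms of these algebras give rise to coarse equivalences. Braga and Vignati \cite{BV} identified the outer automorphism group with the \emph{bijective} coarse equivalences modulo closeness. This covers the analog of $C(\cH)$ on $\ell^2(\ZZ^{2d})$, where volume is therefore the only constraint. Part (1) is a rigidity statement of the same kind, for which quantum harmonic analysis offers a short proof. The main point is part (2): Although $C(\cH)$ is a corner of the uniform Roe algebra of a lattice, it detects the symplectic form, and there is no further obstruction to quantizing a map.

The map in (2) need not be continuous, injective or generated by a flow, and we do not construct $U$ as an oscillatory integral. Instead, we view $U$ as an equivalence between two projections. A cancellation theorem, in the spirit of Rieffel's theorem for rotation algebras \cite{Rieffel}, reduces their equivalence to the equality of their $K$-classes. Connes' Thom isomorphism \cite{Connes} then turns these classes into vector bundles on phase space, which we express through the line bundle of coherent states. Related $K$-theoretic methods appear in Engel's uniform Poincar\'e duality \cite{Engel} and in the study of Wannier bases \cite{HL,LT}.

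The paper is organized as follows. Section \ref{sec:matrices} translates operators into matrices, and Section \ref{sec:rigid} extracts a quasi-isometry from an automorphism. The cancellation theorem is proved in Section \ref{sec:cancel}, and the index bundles are computed in Section \ref{sec:index}. Section \ref{sec:main} completes the proof of the main result. In Section \ref{sec:BL}, we show that $C(\cH)$ is not isomorphic to any uniform Roe algebra.

\section{Wave packet matrices and Fourier integral operators}\label{sec:matrices}

From now on $n=2d$, $|\cdot|$ is the maximum norm on $\Xi$, $\langle z\rangle=1+|z|$ and $f\otimes g=\langle\,\cdot\,,g\rangle f$.

A \emph{located set} is a countable set $S$ with a map $x:S\to\Xi$ such that the preimages of unit cubes have uniformly bounded cardinality. For a function $f$ on $\Xi$, we write $f(X)$ for multiplication by $f\circ x$ on $\ell^2(S)$. We put
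\begin{align*}
M_v=e^{i\sigma(v,X)},\qquad E_{z,r}=1_{\{|X-z|\leq r\}}.
\end{align*}
The unitaries $M_v$ take over the role of the $W_v$. If $T$ is a bounded operator between two spaces of the form $\cH$ or $\ell^2(S)$, we define $\alpha_v(T)$ using the unitaries of its source and target. For instance, $\alpha_v(T)=M_vTW_v^\ast$ for $T:\cH\to\ell^2(S)$. We call $T$ \emph{H-continuous} or \emph{H-smooth} if $v\mapsto\alpha_v(T)$ is continuous or smooth in norm. Both properties pass to products and adjoints. Since $\alpha_v\alpha_w$ equals $\alpha_{v+w}$ up to a smooth phase, continuity at $v=0$ is sufficient for H-continuity. The H-continuous operators on $\ell^2(S)$ form a unital $C^\ast$-algebra $\cA(S)$.

An operator $T:\ell^2(S)\to\ell^2(S')$ has \emph{propagation} at most $r$ if its matrix entries $T(s',s)$ vanish for $|x'(s')-x(s)|>r$. The following standard lemma shows that $\cA(S)$ is the uniform Roe algebra of $S$.

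\begin{lemma}\label{lem:band}
\begin{enumerate}[(1)]
\item $T:\ell^2(S)\to\ell^2(S')$ is H-smooth if and only if $|T(s',s)|\leq C_N\langle x'(s')-x(s)\rangle^{-N}$ for all $N$. The constants $C_N$ are controlled by the derivatives of $\alpha_v(T)$ at $0$.
\item Suppose that $\|\alpha_v(T)-T\|\to0$ as $v\to0$, uniformly on a set of contractions $T:\ell^2(S)\to\ell^2(S')$. Then for each $\eta>0$ there is an $r$ such that all these $T$ are within $\eta$ of contractions of propagation at most $r$.
\end{enumerate}
In particular, the H-continuous operators are the norm limits of bounded operators of finite propagation.
\end{lemma}

\begin{proof}
The shift $\alpha_v$ multiplies $T(s',s)$ by $e^{i\sigma(v,x'(s')-x(s))}$. Differentiation gives one half of (1), and Schur's test the other. For (2), choose a probability density $k$ with $\int k(v)e^{i\sigma(v,u)}\,dv=0$ for $|u|>1$. Then $\int k(v)\alpha_{v/r}(T)\,dv$ has propagation at most $r$ and tends to $T$ uniformly as $r\to\infty$.
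\end{proof}

We say that unit vectors $u_i\in\ell^2(S)$ are \emph{concentrated at} points $y_i\in\Xi$ if $\sup_i\|u_i-E_{y_i,r}u_i\|\to0$ as $r\to\infty$. In that case,
\begin{align}\label{eq:conc}
\sup_i|\langle M_vu_i,u_i\rangle-e^{i\sigma(v,y_i)}|\to0\qquad(v\to0).
\end{align}

To pass from $\cH$ to sequences, we use a tight Gabor frame, cf.\ \cite{Gro}. Choose $\varphi\in C_c^\infty((-1,1)^d)$ real with $\sum_{k\in\ZZ^d}\varphi(\,\cdot-k)^2=1$. Let $\Lambda=\ZZ^d\times\pi\ZZ^d$, located by its inclusion in $\Xi$, and set
\begin{align*}
J:\cH\to\ell^2(\Lambda),\qquad Jf=2^{-d/2}(\langle f,\varphi_\lambda\rangle)_{\lambda\in\Lambda}.
\end{align*}
Recall that $|\langle W_z\psi,W_w\psi'\rangle|\leq C_N\langle z-w\rangle^{-N}$ for Schwartz functions $\psi,\psi'$, with $C_N$ controlled by their seminorms. In particular, the vectors $J\varphi_z$ are concentrated at the points $z$.

\begin{lemma}\label{lem:J}
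Both $J$ and the map $\ell^2(2\Lambda)\to\cH$, $\delta_\lambda\mapsto\varphi_\lambda$, are H-smooth isometries. In particular,
\begin{align}\label{eq:JW}
\|J^\ast M_vJ-W_v\|\to0\qquad(v\to0).
\end{align}
\end{lemma}

\begin{proof}
Parseval's identity on the cubes $k+(-1,1)^d$ shows that $J$ is isometric. Let $J_\psi$ be defined like $J$, but with the window $\psi$. By Schur's test for $J_\psi J_\psi^\ast$, the antilinear map $\psi\mapsto J_\psi$ is continuous on the Schwartz space. The commutation relations give $\alpha_v(J)=J_{W_v\varphi}$, which is smooth in $v$. The second map is a restriction of $2^{d/2}J^\ast$. It is isometric because the $2\ZZ^d$-translates of $\varphi$ have disjoint supports and $\int\varphi(t)^2e^{2\pi ik\cdot t}\,dt=\delta_{k,0}$.
\end{proof}

For a quasi-isometry $\chi$, let $\Lambda_\chi$ be the set $\Lambda$ located by $\chi$, with unitaries $M_v^\chi=e^{i\sigma(v,\chi(X))}$. Since $\langle\chi(\lambda)-\chi(\mu)\rangle$ is comparable to $\langle\lambda-\mu\rangle$, the spaces $\ell^2(\Lambda)$ and $\ell^2(\Lambda_\chi)$ carry the same H-smooth operators and the same H-continuous operators.

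\begin{lemma}\label{lem:FIO}
Let $\chi,\chi_1,\chi_2$ be quasi-isometries and $\chi'$ a coarse inverse of $\chi$.
\begin{enumerate}[(1)]
\item $U$ lies in $\FIO(\chi)$, respectively $\cFIO(\chi)$, if and only if $JUJ^\ast:\ell^2(\Lambda_\chi)\to\ell^2(\Lambda)$ is H-smooth, respectively H-continuous. In particular, $\FIO(\mathrm{id})=C^\infty(\cH)$ and $\cFIO(\mathrm{id})=C(\cH)$.
\item $\FIO(\chi_1)\FIO(\chi_2)\subset\FIO(\chi_1\circ\chi_2)$ and $\FIO(\chi)^\ast=\FIO(\chi')$.
\item If $\cFIO(\chi_1)\cap\cFIO(\chi_2)$ contains a unitary, then $\chi_1$ and $\chi_2$ are close.
\item If $\cFIO(\chi)$ contains an invertible operator, then $\FIO(\chi)$ contains a unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:band}, H-smoothness of $JUJ^\ast$ means that \eqref{eq:FIO} holds on $\Lambda\times\Lambda$. The estimate extends to all $z,w$ by expanding $\varphi_z=J^\ast J\varphi_z$ and $\varphi_w=J^\ast J\varphi_w$, because
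\begin{align*}
\langle w-\chi(z)\rangle\leq C\langle w-\mu\rangle\langle\mu-\chi(\lambda)\rangle\langle\lambda-z\rangle.
\end{align*}
If $JUJ^\ast$ is H-continuous, it is a limit of H-smooth operators $T_k$. Then $U=\lim J^\ast T_kJ$, and $J^\ast T_kJ\in\FIO(\chi)$ since $JJ^\ast$ is H-smooth on both spaces. The converse is clear.

(2) This follows from (1) and Lemma \ref{lem:band}(1), as an H-smooth operator $\ell^2(\Lambda_{\chi_2})\to\ell^2(\Lambda)$ is also H-smooth from $\ell^2(\Lambda_{\chi_1\circ\chi_2})$ to $\ell^2(\Lambda_{\chi_1})$, and $\langle w-\chi(z)\rangle$ is comparable to $\langle z-\chi'(w)\rangle$.

(3) By (1) and Lemma \ref{lem:band}(2), the unit vectors $JU\varphi_\lambda=2^{d/2}JUJ^\ast\delta_\lambda$ are concentrated both at $\chi_1(\lambda)$ and at $\chi_2(\lambda)$.

(4) Invertibility is an open condition, so some $T\in\FIO(\chi)$ is invertible. By (2), $T^\ast T\in C^\infty(\cH)$. Cauchy's integral formula shows that $(T^\ast T)^{-1/2}$ is H-smooth as well, and $T(T^\ast T)^{-1/2}$ is the desired unitary.
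\end{proof}

The connection with Egorov's theorem is conveniently expressed through the Gabor multipliers $G_f=J^\ast f(X)J$, which quantize arbitrary bounded functions $f$.

\begin{lemma}\label{lem:egorov}
For a unitary $U$ and a quasi-isometry $\chi$, each of the following statements implies the next one:
\begin{enumerate}[(1)]
\item $U\in\FIO(\chi)$.
\item There is a $C$ with $\|U^\ast G_fU-G_{f\circ\chi}\|\leq C\operatorname{Lip}(f)$ for all bounded Lipschitz functions $f$.
\item $\|U^\ast W_vU-J^\ast M^\chi_vJ\|\to0$ as $v\to0$.
\item $U\in\cFIO(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and put $T=JUJ^\ast$. The matrix $R$ with entries $(f(\mu)-f(\chi(\lambda)))T(\mu,\lambda)$ has norm at most $C\operatorname{Lip}(f)$ by Schur's test, and $J^\ast RJ=G_fU-UG_{f\circ\chi}$. This gives (2). The choice $f=e^{i\sigma(v,\cdot)}$ in (2), together with \eqref{eq:JW}, gives (3). Finally, (3) and the identity
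\begin{align*}
W_vUJ^\ast-UJ^\ast M_v^\chi=(W_vU-UJ^\ast M_v^\chi J)J^\ast+UJ^\ast[M_v^\chi,JJ^\ast]
\end{align*}
show that $UJ^\ast:\ell^2(\Lambda_\chi)\to\cH$ is H-continuous, which implies (4).
\end{proof}

\section{From automorphisms to maps of phase space}\label{sec:rigid}

Our first task is to assign a position to a vector. For a unit vector $f\in\cH$, let $\med(f)\in\Xi$ be a point whose $j$-th coordinate is a median of $\lambda_j$ under the probability distribution $|Jf(\lambda)|^2$.

\begin{lemma}\label{lem:median}
Let $f_i,g_i\in\cH$ be unit vectors with $\sup_i\|\alpha_v(f_i\otimes g_i)-f_i\otimes g_i\|\to0$ as $v\to0$. Then the vectors $Jf_i$ are concentrated at the points $\med(g_i)$, and $\med(f_i)-\med(g_i)$ is bounded.
\end{lemma}

\begin{proof}
Since $J$ is H-continuous, Lemma \ref{lem:band}(2) applies to the operators $Jf_i\otimes Jg_i$. Given $\eta>0$, we obtain an $r$ such that $\|1_EJf_i\|\,\|1_FJg_i\|\leq\eta$ whenever all distances between points of $E$ and of $F$ exceed $r$. With $y=\med(g_i)$, take $F=\{\pm(\lambda_j-y_j)\leq0\}$ and $E=\{\pm(\lambda_j-y_j)>r\}$. As $\|1_FJg_i\|^2\geq\frac12$, summation over $j$ and both signs yields
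\begin{align*}
\|Jf_i-E_{y,r}Jf_i\|^2\leq4n\eta^2.
\end{align*}
If $4n\eta^2<\frac12$, this also forces $|\med(f_i)-y|\leq r$.
\end{proof}

We also need a way to estimate an operator by its expectation values in the states $\varphi_z$. By the associativity of Werner's convolutions \cite{Werner}, every $D\in\mathcal L(\cH)$ satisfies
\begin{align*}
\int_\Xi|\langle\varphi,\varphi_w\rangle|^2\alpha_w(D)\,dw=\int_\Xi\langle D\varphi_z,\varphi_z\rangle\,\varphi_z\otimes\varphi_z\,dz
\end{align*}
in the weak sense. For $D=1$, both sides equal $(2\pi)^d$. Therefore,
\begin{align}\label{eq:berezin}
\|D\|\leq\sup_z|\langle D\varphi_z,\varphi_z\rangle|+(2\pi)^{-d}\int_\Xi|\langle\varphi,\varphi_w\rangle|^2\,\|[W_w,D]\|\,dw.
\end{align}
The last integrand is lower semicontinuous, hence measurable.

\begin{proposition}\label{prop:rigid}
Every $\ast$-automorphism $\theta$ of $C(\cH)$ has the form $\theta(A)=UAU^\ast$, where $U\in\cFIO(\chi)$ is unitary and $\chi$ is a quasi-isometry. Every $\ast$-automorphism of $C^\infty(\cH)$ has this form with $U\in\FIO(\chi)$.
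\end{proposition}

\begin{proof}
The compact operators $\cK(\cH)$ are the unique minimal nonzero closed ideal of $C(\cH)$. Hence $\theta$ restricts to an automorphism of $\cK(\cH)$, implemented by a unitary $U$ that is unique up to a phase. From $\theta(A)\theta(K)=\theta(AK)$ for compact $K$, we get $\theta(A)=UAU^\ast$ for all $A$.

\emph{Construction of $\chi$.} Each $W_w$ lies in $C(\cH)$, and so does $UW_wU^\ast$. Thus, for fixed $w$,
\begin{align}\label{eq:eps}
\|[W_v,UW_wU^\ast]\|=\|[U^\ast W_vU,W_w]\|\to0\qquad(v\to0).
\end{align}
The inversion formula for the Fourier-Weyl transform gives
\begin{align*}
U\varphi_{z'}\otimes U\varphi_z=(2\pi)^{-d}\int_\Xi\langle\varphi_{z'},W_w\varphi_z\rangle\,UW_wU^\ast\,dw.
\end{align*}
For $|z-z'|\leq1$, the scalar factor is bounded by $C\langle w\rangle^{-n-1}$. By \eqref{eq:eps} and dominated convergence, Lemma \ref{lem:median} applies to the family of all such pairs $(U\varphi_{z'},U\varphi_z)$. Put $\chi(z)=\med(U\varphi_z)$. Then $|\chi(z)-\chi(z')|\leq C\langle z-z'\rangle$ for all $z,z'$, and the vectors $u_z=JU\varphi_z$ are concentrated at the points $\chi(z)$. In particular, there are $c>0$ and $\mu(z)\in\Lambda$ with
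\begin{align}\label{eq:mu}
|\mu(z)-\chi(z)|\leq C,\qquad|\langle U\varphi_z,\varphi_{\mu(z)}\rangle|\geq c.
\end{align}
Let $\chi'$ be the map obtained from $U^\ast$ in the same way. The vectors $J\varphi_z$ and $JU^\ast\varphi_{\mu(z)}$ are concentrated at $z$ and $\chi'(\mu(z))$, and their inner product has modulus at least $c$. Hence $\chi'(\mu(z))-z$ is bounded, and $\chi'\circ\chi$ is close to the identity. By symmetry, so is $\chi\circ\chi'$. Thus $\chi$ is a quasi-isometry.

\emph{The class of $U$.} Let $D_v=U^\ast W_vU-J^\ast M_v^\chi J$. By \eqref{eq:conc} and \eqref{eq:JW}, both terms have expectation value $e^{i\sigma(v,\chi(z))}+o(1)$ in the state $\varphi_z$, uniformly in $z$ as $v\to0$. Further,
\begin{align*}
[W_w,J^\ast M_v^\chi J]=J^\ast[JW_wJ^\ast,M_v^\chi]J\to0
\end{align*}
for fixed $w$, because $JW_wJ^\ast\in\cA(\Lambda)=\cA(\Lambda_\chi)$. Together with \eqref{eq:eps}, this gives $\|[W_w,D_v]\|\to0$. Now \eqref{eq:berezin} and dominated convergence show $\|D_v\|\to0$, and $U\in\cFIO(\chi)$ by Lemma \ref{lem:egorov}.

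\emph{The smooth case.} By spectral invariance, a $\ast$-automorphism $\theta$ of $C^\infty(\cH)$ preserves the spectral radius of $A^\ast A$. It is therefore isometric and extends to $C(\cH)$, so that the above applies. By the closed graph theorem, $\theta$ is continuous on the Fr\'echet space $C^\infty(\cH)$. The operators $\varphi_z\otimes\varphi_z=\alpha_z(\varphi\otimes\varphi)$ form a bounded subset of this space, and hence so do their images. Lemma \ref{lem:band}(1) yields $|u_z(\lambda)||u_z(\mu)|\leq C_N\langle\lambda-\mu\rangle^{-N}$, uniformly in $z$. With $\mu=\mu(z)$ from \eqref{eq:mu}, we get $|u_z(\lambda)|\leq C_N'\langle\lambda-\chi(z)\rangle^{-N}$, so $U\in\FIO(\chi)$.
\end{proof}

\section{A cancellation theorem for H-continuous projections}\label{sec:cancel}

It remains to decide which quasi-isometries occur. This will be a question about the equivalence of projections in $\cA(S)$. As usual, $P\sim Q$ means that $VV^\ast=P$ and $V^\ast V=Q$ for some $V$ in the algebra. We refer to \cite{Bla} for $K$-theory.

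In general, $K_0(\cA(S))$ does not detect equivalence: Shifting along a ray shows that the projection onto $\delta_0$ has class zero in $K_0(\cA(\Lambda))$. We will see that this cannot happen for projections that fill all of phase space. The tool is a version of the Householder reflection.

\begin{lemma}\label{lem:reflect}
Let $a,b:\ell^2(T)\to\ell^2(S)$ be H-continuous isometries such that $c=1+b^\ast a$ is invertible. Then
\begin{align*}
Y=(a+b)c^{-1}(a+b)^\ast-1
\end{align*}
is a unitary in $\cA(S)$ with $Ya=b$. It maps every closed subspace containing $\ran a$ and $\ran b$ onto itself.
\end{lemma}

\begin{proof}
We have $(a+b)^\ast a=c$, which gives $Ya=b$, and $(a+b)^\ast(a+b)=c+c^\ast$, which gives $Y^\ast Y=YY^\ast=1$. The last claim holds because $Y+1$ and $Y^\ast+1$ have range in $\ran(a+b)$.
\end{proof}

\begin{proposition}\label{prop:cancel}
Let $P,Q\in\cA(S)$ be projections with $[P]=[Q]$ in $K_0(\cA(S))$. If there is an H-continuous isometry $j:\ell^2(2\Lambda)\to\ell^2(S)$ with range in $\ran P$, then $P\sim Q$.
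\end{proposition}

\begin{proof}
By assumption, there are a finite union $T$ of copies of $S$ and a partial isometry $V\in\cA(S\sqcup T)$ with initial space $\ran Q\oplus\ell^2(T)$ and final space $\ran P\oplus\ell^2(T)$. We remove $\ell^2(T)$ in two steps.

Let $0<\eta<\frac12$ be a small absolute constant, specified below. Choose $r\geq1$ such that $V$ and $j$ are within $\eta$ of contractions $\tilde V$ and $\tilde\jmath$ of propagation at most $r$. Tile $\Xi$ by half-open cubes of side $L\geq2r$. We call an operator \emph{block diagonal} if it only connects points located in the same cube. Bounded block diagonal operators have propagation at most $L$, so they are H-continuous. Let $T_1\subset T$ consist of the points located at distance more than $r$ from the boundary of their cube, and put $T_2=T\setminus T_1$. Each cube contains at most $C_rL^{n-1}$ points of $T_2$, with $C_r$ independent of $L$. Denote the inclusion of $\ell^2(T_i)$ into $\ell^2(S\sqcup T)$ by $\iota_i$.

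\emph{Removing $T_1$.} The operator $\tilde V\iota_1$ is block diagonal. Polar decomposition in each finite-dimensional block gives a block diagonal unitary $u$ on $\ell^2(T_1)$ with $\iota_1^\ast\tilde V\iota_1u\geq0$. Put
\begin{align*}
a=V\iota_1u,\qquad\tilde a=\tilde V\iota_1u,\qquad c=1+\iota_1^\ast a,\qquad\tilde c=1+\iota_1^\ast\tilde a.
\end{align*}
Since $\tilde c\geq1$ and $\|c-\tilde c\|\leq\eta$, the operator $c$ is invertible and $\|c^{-1}-\tilde c^{-1}\|\leq2\eta$. Lemma \ref{lem:reflect} provides a unitary $Y$ with $Ya=\iota_1$. It is within $C_0\eta$ of the block diagonal operator
\begin{align*}
\tilde Y=(\tilde a+\iota_1)\tilde c^{-1}(\tilde a+\iota_1)^\ast-1,
\end{align*}
where $C_0$ is an absolute constant. The partial isometry $YV$ has the same initial and final spaces as $V$, and it maps $\ell^2(T_1)$ onto itself. Hence it maps $\ran Q\oplus\ell^2(T_2)$ unitarily onto $\mathcal M=\ran P\oplus\ell^2(T_2)$.

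\emph{Removing $T_2$.} Consider the isometry $a_2=YV\iota_2$, whose range lies in $\mathcal M$. We fix $\eta$ such that $(C_0+2)\eta<1$. Then
\begin{align*}
\|j^\ast a_2-B\|<1,\qquad\text{where }B=\tilde\jmath^{\,\ast}\tilde Y\tilde V\iota_2:\ell^2(T_2)\to\ell^2(2\Lambda).
\end{align*}
The propagation of $B$ is at most $L+2r\leq2L$. For each cube $\Omega$, the rank of $1_\Omega(X)B$ is therefore at most $5^nC_rL^{n-1}$. On the other hand, the dimension of $\ell^2(2\Lambda\cap\Omega)$ grows like $L^n$, uniformly in $\Omega$. For large $L$, the orthogonal complement of $\ran(1_\Omega(X)B)$ in this space has dimension at least $C_rL^{n-1}$. So there is a block diagonal isometry $w:\ell^2(T_2)\to\ell^2(2\Lambda)$ with $w^\ast B=0$.

The H-continuous isometry $e=jw$ has range in $\ran P$, and it satisfies $\|e^\ast a_2\|<1$ and $\iota_2^\ast e=0$. By Lemma \ref{lem:reflect}, there are H-continuous unitaries $Y',Y''$ preserving $\mathcal M$ with $Y'a_2=e$ and $Y''e=\iota_2$. Now $Y''Y'YV$ maps $\ran Q\oplus\ell^2(T_2)$ unitarily onto $\mathcal M$ and is the identity on $\ell^2(T_2)$. Consequently, $Y''Y'YVQ$ implements $P\sim Q$.
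\end{proof}

\section{The index bundle of a projection}\label{sec:index}

We now convert $K$-classes of projections into vector bundles on $\Xi$. Since $\Xi$ is contractible, the information is carried by uniform bounds, and these are encoded in the following algebra. Let $\cD(S)$ be the $C^\ast$-algebra of bounded, uniformly continuous functions $F:\Xi\to\cK(\ell^2(S))$ with
\begin{align*}
\sup_z\|F(z)-E_{z,r}F(z)E_{z,r}\|\to0\qquad(r\to\infty).
\end{align*}
We identify the group $C^\ast$-algebra of $\Xi$ with $C_0(\Xi)$, so that $v\in\Xi$ corresponds to the multiplier $e^{i\sigma(v,\cdot)}$. For $f\in C_c^\infty(\Xi)$, we define $\hat f$ by $f=\int\hat f(v)e^{i\sigma(v,\cdot)}\,dv$.

\begin{lemma}\label{lem:crossed}
The functions $z\mapsto Af(X-z)$, with $A$ of finite propagation and $f\in C_c^\infty(\Xi)$, span a dense subspace of $\cD(S)$. For $h>0$, the crossed product of $\cA(S)$ by the action $v\mapsto\alpha_{hv}$ is isomorphic to $\cD(S)$, with $Af$ corresponding to $z\mapsto Af(h(X-z))$.
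\end{lemma}

\begin{proof}
These functions clearly lie in $\cD(S)$. To approximate $F\in\cD(S)$, we first multiply it on both sides by a cutoff function of $X-z$. So we may assume $F(z)=E_{z,r}F(z)E_{z,r}$. Given $0<\delta<1$, choose finitely many points $y_i$ with $|y_i|\leq r$ and smooth $f_i\geq0$, supported within distance $\delta$ of $y_i$, such that $\sum f_i\leq1$ with equality on $\{|y|\leq r\}$. The matrices $A_i(s,t)=F(x(t)-y_i)(s,t)$ have bounded entries and propagation at most $2r$. The $(s,t)$-entry of $\sum_iA_if_i(X-z)-F(z)$ is
\begin{align*}
\sum_if_i(x(t)-z)\,\big(F(x(t)-y_i)-F(z)\big)(s,t).
\end{align*}
It tends to zero uniformly as $\delta\to0$, and it vanishes unless $x(s)$ and $x(t)$ are within $3r+1$ of $z$. This proves density.

Next, represent $\cA(S)$ on $L^2(\Xi;\ell^2(S))$ by constant functions, and $v\in\Xi$ by the function $z\mapsto e^{-i\sigma(hv,z)}M_{hv}$. This is the tensor product of the covariant pair $(\mathrm{id},M_{hv})$ with a copy of the regular representation of $\Xi$. By Fell's absorption principle and the amenability of $\Xi$, it is faithful on the crossed product. It sends $Af$ to the stated function, so its image is $\cD(S)$.
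\end{proof}

Fix a Bott projection, that is, a smooth function $\beta$ on $\Xi$ with values in the projections of $M_N(\mathbb C)$, equal to a constant $\beta_\infty$ outside a compact set, such that $[\beta]-[\beta_\infty]$ generates $K_0(C_0(\Xi))\cong\ZZ$. Put $b=\beta-\beta_\infty$. Let $\mathcal C$ be a $C^\ast$-algebra and let $a\in M_N(\mathcal C)$ be self-adjoint. If $e=\beta_\infty+a$ has \emph{defect} $\|e^2-e\|<\frac14$, we set
\begin{align*}
\cl(a)=[1_{(1/2,\infty)}(e)]-[\beta_\infty]\in K_0(\mathcal C).
\end{align*}
This class is natural under $\ast$-homomorphisms. Two elements have the same class if their defects and their distance are below a universal constant.

For a projection $P\in\cA(S)$ and $f\in C_c^\infty(\Xi)$, we have
\begin{align}\label{eq:comm}
\sup_z\|[P,f(h(X-z))]\|\leq\int_\Xi|\hat f(v)|\sup_{0\leq t\leq h}\|\alpha_{tv}(P)-P\|\,dv\to0\qquad(h\to0).
\end{align}
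Whenever $P$ and $\beta$ are projections and $P$ commutes with $\beta_\infty$, the element $e=\beta_\infty+PbP$ satisfies $e^2-e=-Pb(1-P)bP$. For small $h$, we can therefore define the \emph{index bundle}
\begin{align*}
\Ind_h(P)=\cl\big(z\mapsto P\,b(h(X-z))\,P\big)\in K_0(\cD(S)).
\end{align*}
At a single point $z$, this is a Bott index as in \cite{HL}. The whole family determines $[P]$. To see this, we use the following consequence of Connes' Thom isomorphism \cite{Connes} and its naturality: If an $\RR^n$-equivariant $\ast$-homomorphism induces isomorphisms in $K$-theory, then so does the associated homomorphism of crossed products. The deformation in the next proof is the one from \cite{ENN}.

\begin{lemma}\label{lem:thom}
Let $P,Q\in\cA(S)$ be projections. For all sufficiently small $h$, we have $[P]=[Q]$ if and only if $\Ind_h(P)=\Ind_h(Q)$.
\end{lemma}

\begin{proof}
Let $v\in\Xi$ act on $C([0,h];\cA(S))$ by $\alpha_{tv}$ in the fiber over $t$, and let $\mathcal E$ be the crossed product. The evaluations at $0$ and $h$ are equivariant and induce isomorphisms in $K$-theory. By Connes' theorem and Lemma \ref{lem:crossed}, we obtain isomorphisms
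\begin{align*}
K_0(\cA(S)\otimes C_0(\Xi))\overset{\sim}{\longleftarrow}K_0(\mathcal E)\overset{\sim}{\longrightarrow}K_0(\cD(S)).
\end{align*}
The integral in \eqref{eq:comm} also bounds the commutator $[P,f]$ in $\mathcal E$. Hence $\cl(PbP)\in K_0(\mathcal E)$ is defined for small $h$. Its image on the right is $\Ind_h(P)$. Its image on the left is the product of $[P]$ with $[\beta]-[\beta_\infty]$, and multiplication by this class is injective by Bott periodicity. The same applies to $Q$.
\end{proof}

Suppose now that $S$ contains the located set $\Lambda$. Let $J_0:\cH\to\ell^2(S)$ be $J$ followed by the inclusion, and put $P_0=J_0J_0^\ast$. The formula
\begin{align*}
\kappa_0(K)(z)=J_0\alpha_z(K)J_0^\ast
\end{align*}
defines an isometric $\ast$-homomorphism $\kappa_0:\cK(\cH)\to\cD(S)$. Indeed, it suffices to check that $\kappa_0(K)\in\cD(S)$ for $K=\psi\otimes\psi'$ with Schwartz functions $\psi,\psi'$, where it is clear. The projection $p_0=\kappa_0(\varphi\otimes\varphi)$ is the line bundle of coherent states.

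\begin{lemma}\label{lem:P0}
For small $h$, there is an integer $m_h\neq0$ with $\Ind_h(P_0)=m_h[p_0]$.
\end{lemma}

\begin{proof}
The operator $K_h=\int\hat b(v)W_{hv}\,dv\in M_N(\cK(\cH))$ is self-adjoint. Since $\alpha_z(W_{hv})=e^{-i\sigma(hv,z)}W_{hv}$, \eqref{eq:JW} gives
\begin{align}\label{eq:Kh}
\sup_z\|J^\ast b(h(X-z))J-\alpha_z(K_h)\|\leq\int_\Xi\|\hat b(v)\|\,\|J^\ast M_{hv}J-W_{hv}\|\,dv\to0.
\end{align}
So $\kappa_0(K_h)$ differs by $o(1)$ from the element that defines $\Ind_h(P_0)$. As $\kappa_0$ is isometric, the defect of $\beta_\infty+K_h$ tends to zero. With $m_h=\cl(K_h)\in K_0(\cK(\cH))=\ZZ$, we obtain $\Ind_h(P_0)=m_h[p_0]$.

If $m_h$ were zero, Lemma \ref{lem:thom} would give $[P_0]=0$. But $P_0$ satisfies the hypothesis of Proposition \ref{prop:cancel}, by Lemma \ref{lem:J}. This would lead to $P_0\sim0$, which is absurd.
\end{proof}

Next, we study how the index bundle changes under a quasi-isometry $\chi$. Choose $0\leq\rho\in C_c^\infty((-1,1)^n)$ whose translates $\rho_\nu$, $\nu\in\ZZ^n$, sum to one. Then $\sum_\nu\rho_\nu\,\chi(\nu)$ is smooth, Lipschitz and close to $\chi$. For the rest of this section, we assume that $\chi$ and a coarse inverse $\chi'$ are smooth and Lipschitz. Both maps are proper, and $\chi\circ\chi'$ is properly homotopic to the identity, so $\deg\chi=\deg\chi'=\pm1$.

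We have to compare $\beta$ with its pullbacks under all of the maps
\begin{align*}
\chi_{y,k}(w)=k^{-1}\big(\chi(y+kw)-\chi(y)\big),\qquad(y,k)\in\Xi\times\NN,
\end{align*}
uniformly in $y$ and $k$. Call a map between metric spaces \emph{tame} if it is uniformly continuous and has relatively compact range. Let $\cB$ be the $C^\ast$-algebra of bounded uniformly continuous functions on $\Xi\times\NN$. Using a partition of unity on the closure of the range, one sees that $\cB\otimes C_0(\RR^l)$ consists of the tame maps $\Xi\times\NN\to C_0(\RR^l)$. The next proof borrows an idea from quantitative topology: Finite homotopy groups allow null-homotopies of bounded complexity, cf.\ \cite{CDMW}.

\begin{lemma}\label{lem:bott}
The map $b^\chi(y,k)=b\circ\chi_{y,k}$ lies in $M_N(\cB\otimes C_0(\Xi))$, and
\begin{align*}
\cl(b^\chi)=\deg(\chi)\cl(1\otimes b)\qquad\text{in }K_0(\cB\otimes C_0(\Xi)).
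\end{align*}
\end{lemma}

\begin{proof}
There is an $L$ such that each $\chi_{y,k}$ is $L$-Lipschitz and satisfies $|\chi_{y,k}(w)|\geq|w|/L-L$ and $\sup_w|\chi_{y,k}(w)-\chi_{y',k}(w)|\leq2L|y-y'|$. By the Arzel\`a-Ascoli theorem, $(y,k)\mapsto\chi_{y,k}$ is a tame map into the based self-maps of $\mathbb S^n=\RR^n\cup\{\infty\}$, with the uniform metric. Composition therefore defines a $\ast$-homomorphism $\Gamma:C_0(\Xi)\to\cB\otimes C_0(\Xi)$ with $\Gamma(b)=b^\chi$.

Likewise, $F(y,k)=\chi_{y,k}\times\mathrm{id}_{\RR^2}$ is a tame map into the space $Z$ of based self-maps of $\mathbb S^{n+2}$ of degree $\deg\chi$. We claim that there is a tame homotopy from $F$ to a constant $g\in Z$. Granting this, $\Gamma\otimes\mathrm{id}_{C_0(\RR^2)}$ is homotopic to $f\mapsto1\otimes(f\circ g)$. Since $g$ acts on $K_0(C_0(\RR^{n+2}))$ by its degree, the lemma follows from Bott periodicity.

The space $Z$ is path-connected. By Serre's theorem \cite{Serre}, the groups $\pi_i(\mathbb S^l)$ are finite for $l<i<2l-1$. Hence $\pi_j(Z)\cong\pi_{n+2+j}(\mathbb S^{n+2})$ is finite for $1\leq j\leq n$.

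Regard $\mathbb S^{n+2}$ as the Euclidean unit sphere in $\RR^{n+3}$. Triangulate all copies $\Xi\times\{k\}$ in the same periodic way, so finely that $F$ varies by less than $\frac14$ on each simplex. The lexicographic order of the vertices identifies each $j$-simplex with the standard simplex $\Delta^j$. To each vertex $y$, assign an element $g_y$ of a fixed finite subset of $Z$ that is within $\frac14$ of $F(y)$. On each simplex, put
\begin{align*}
G\Big(\sum_it_iy_i\Big)=\frac{\sum_it_ig_{y_i}}{\|\sum_it_ig_{y_i}\|_2},
\end{align*}
where the right-hand side is formed pointwise on the sphere. The numerator is within $\frac12$ of the corresponding value of $F$, so normalized linear interpolation is a tame homotopy from $F$ to $G$. The restrictions of $G$ to the $j$-simplices form a finite set of maps $\Delta^j\to Z$.

As $\Xi$ is contractible, there is a continuous homotopy $H$ from $G$ to a constant $g$. By induction on $j=0,\dots,n$, we modify $H$ with its ends fixed, so that it has only finitely many different restrictions to the prisms $\Delta^j\times[0,1]$ over $j$-simplices. At stage $j$, only finitely many maps occur on the boundaries of these prisms. If $j<n$, each of these boundary maps has at most $|\pi_{j+1}(Z)|$ extensions to the prism, up to homotopy relative to the boundary. We choose a representative of each class, deform $H$ to these representatives, and extend the deformation by the homotopy extension property. If $j=n$, we choose one extension for each boundary map that occurs and use it on all prisms with that boundary map. The resulting homotopy is assembled from finitely many continuous maps on $\Delta^n\times[0,1]$, and it is therefore tame.
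\end{proof}

Now let $S=\Lambda\sqcup\Lambda_\chi$. Let $J_1:\cH\to\ell^2(S)$ be $J$ followed by the inclusion of the second summand, and put $P_1=J_1J_1^\ast\in\cA(S)$. Since $\chi'$ is Lipschitz and $\chi(\chi'(z))-z$ is bounded,
\begin{align*}
\kappa_1(K)(z)=J_1\alpha_{\chi'(z)}(K)J_1^\ast
\end{align*}
is again a $\ast$-homomorphism $\cK(\cH)\to\cD(S)$. We put $p_1=\kappa_1(\varphi\otimes\varphi)$.

\begin{proposition}\label{prop:P1}
For $h=1/k$ with $k\in\NN$ large, $\Ind_h(P_1)=\deg(\chi)\,m_h[p_1]$.
\end{proposition}

\begin{proof}
In this proof, $X$ refers to the located set $\Lambda$. For $a\in\cB\otimes C_0(\Xi)$, with values $a_{y,k}\in C_0(\Xi)$, set
\begin{align*}
\Phi_k(a)(z)=J_1J^\ast a_{y,k}\big(k^{-1}(X-y)\big)JJ_1^\ast,\qquad y=\chi'(z).
\end{align*}
The maps $\Phi_k$ are linear, contractive and $\ast$-preserving. On elementary tensors with second factor in $C_c^\infty(\Xi)$, they take values in $\cD(S)$, and \eqref{eq:comm} for the projection $JJ^\ast$ gives $\|\Phi_k(aa')-\Phi_k(a)\Phi_k(a')\|\to0$. By density, both statements hold in general. Thus $(\Phi_k)$ defines a $\ast$-homomorphism into $\prod_k\cD(S)/\bigoplus_k\cD(S)$, and hence a homomorphism
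\begin{align*}
K_0(\cB\otimes C_0(\Xi))\to\prod_kK_0(\cD(S))\Big/\bigoplus_kK_0(\cD(S)).
\end{align*}
By Lemma \ref{lem:bott}, $\cl(\Phi_k(b^\chi))=\deg(\chi)\cl(\Phi_k(1\otimes b))$ for large $k$.

On the left, we have $\Phi_k(b^\chi)(z)=J_1J^\ast b(h(\chi(X)-\chi(y)))JJ_1^\ast$. Replacing $\chi(y)$ by $z$ causes an error $O(h)$ and produces the element that defines $\Ind_h(P_1)$. On the right, $\Phi_k(1\otimes b)-\kappa_1(K_h)\to0$ by \eqref{eq:Kh}, and $\cl(\kappa_1(K_h))=m_h[p_1]$.
\end{proof}

\section{Coarsely symplectic maps and the automorphism groups}\label{sec:main}

Condition \eqref{eq:CS} enters when the line bundles $p_0$ and $p_1$ are compared. We first restate it in terms of differential forms. Regard $\sigma$ as a constant $2$-form on $\Xi$. It has the primitive $\tau=\frac12\sigma(w,dw)$, and $\area(\gamma)=\oint_\gamma\tau$. Part (2) of the next lemma is an instance of the duality between bounded primitives and linear isoperimetric inequalities, cf.\ \cite{Sikorav}.

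\begin{lemma}\label{lem:forms}
\begin{enumerate}[(1)]
\item A map that is close to a coarsely symplectic map is coarsely symplectic.
\item A smooth Lipschitz quasi-isometry $\chi$ is coarsely symplectic if and only if $\chi^\ast\sigma-\sigma=d\vartheta$ for a bounded smooth $1$-form $\vartheta$.
\item In that case, $\deg\chi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the vertices $y_j$ of a closed polygon are moved by vectors $v_j$, its area changes by $\frac12\sum_j\big(\sigma(v_j,y_{j+1}-y_{j-1})+\sigma(v_{j-1},v_j)\big)$. This is $O(k)$ if the $v_j$ and the sides are bounded.

(2) The image of a side of $\gamma$ and the corresponding side of $\chi(\gamma)$ form a closed curve of bounded length. Hence $\area(\chi(\gamma))=\oint_\gamma\chi^\ast\tau+O(k)$. If $\vartheta$ exists, then $\oint_\gamma(\chi^\ast\tau-\tau)=\oint_\gamma\vartheta=O(k)$, and \eqref{eq:CS} follows.

Conversely, assume \eqref{eq:CS} and put $c(z,w)=\frac12\sigma(\chi(z),\chi(w))-\frac12\sigma(z,w)$. Let $\psi_0(w)$ be the infimum of $\sum_j(c(z_{j-1},z_j)+C)$ over all polygonal paths from $0$ to $w$ with sides of length at most one. Such sums are nonnegative on closed paths, so $\psi_0$ is finite. Appending a side and using the antisymmetry of $c$, we get
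\begin{align}\label{eq:gen}
|\psi_0(z)+c(z,w)-\psi_0(w)|\leq C\qquad\text{for }|z-w|\leq1.
\end{align}
The function $\psi(w)=\sum_\nu\rho_\nu(w)(\psi_0(\nu)+c(\nu,w))$ is smooth. Since $\sum_\nu d\rho_\nu=0$,
\begin{align*}
d\psi=\sum_\nu\big(\psi_0(\nu)+c(\nu,w)-\psi_0(w)\big)\,d\rho_\nu+\frac12\sum_\nu\rho_\nu\big(\sigma(\chi(\nu),d\chi)-\sigma(\nu,dw)\big).
\end{align*}
The first sum is bounded by \eqref{eq:gen}. The second term differs from $\chi^\ast\tau-\tau$ by a bounded form, because $|w-\nu|\leq1$ on the support of $\rho_\nu$. So we may take $\vartheta=\chi^\ast\tau-\tau-d\psi$.

(3) The form $\vartheta\wedge\sum_{j=0}^{d-1}(\chi^\ast\sigma)^j\wedge\sigma^{d-1-j}$ is a bounded primitive of $(\chi^\ast\sigma)^d-\sigma^d$. Thus $\det D\chi-1$ is the divergence of a bounded vector field. The degree formula and integration by parts give, as $R\to\infty$,
\begin{align*}
\deg(\chi)R^n\int\rho=\int\rho(\chi(z)/R)\det D\chi(z)\,dz=\int\rho(\chi(z)/R)\,dz+O(R^{n-1}).
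\end{align*}
Since $\rho\geq0$, this rules out $\deg\chi=-1$.
\end{proof}

\begin{lemma}\label{lem:lines}
In the setting of Proposition \ref{prop:P1}, let $m\neq0$ be an integer. Then $m[p_0]=\deg(\chi)\,m[p_1]$ in $K_0(\cD(S))$ if and only if $\chi'$ is coarsely symplectic.
\end{lemma}

\begin{proof}
Write $W_v=e^{iR(v)}$, where $R(v)$ is linear in $v$ and $[R(v),R(w)]=-i\sigma(v,w)$. From $W_{z+v}=e^{-i\sigma(z,v)/2}W_zW_v$, we obtain
\begin{align}\label{eq:dphi}
d\varphi_z+i\tau\,\varphi_z=iW_zR(dz)\varphi,
\end{align}
which is a bounded $\cH$-valued $1$-form.

Suppose that $\chi'$ is coarsely symplectic. By Lemma \ref{lem:forms}, $\deg\chi=\deg\chi'=1$, and there is a smooth real function $\psi$ such that $(\chi')^\ast\tau-\tau-d\psi$ is bounded. By \eqref{eq:dphi}, the function
\begin{align*}
z\mapsto e^{i\psi(z)}\,J_1\varphi_{\chi'(z)}\otimes J_0\varphi_z
\end{align*}
has a bounded derivative. Both of its vectors are concentrated at $z$, so it lies in $\cD(S)$. It is a partial isometry from $p_0$ to $p_1$, whence $[p_0]=[p_1]$.

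Conversely, suppose that the classes agree. We may assume $m>0$. Evaluation at $z=0$ maps both $[p_0]$ and $[p_1]$ to $1\in K_0(\cK(\ell^2(S)))=\ZZ$, so $\deg\chi=1$. In a matrix algebra over the unitization of $\cD(S)$, there is then a unitary $u$ with $upu^\ast=q$, where
\begin{align*}
p=p_0^{\oplus m}\oplus1_l\oplus0,\qquad q=p_1^{\oplus m}\oplus1_l\oplus0
\end{align*}
for some $l$. By Lemma \ref{lem:crossed}, $u$ is within $\frac14$ of an element $u'$ which, up to a constant scalar matrix, is a smooth trace class valued function whose derivative is bounded in trace norm. The projections $p$ and $q$ are of this kind, too. The element $g=qu'p+(1-q)u'(1-p)$ is within $\frac12$ of $u$. Hence it has a bounded inverse, $gpg^{-1}=q$, and $dg$ is bounded in trace norm.

Put $\omega=g^{-1}dg$, so that $dq=g(dp+[\omega,p])g^{-1}$ and $d\omega=-\omega\wedge\omega$. Expanding, and using $\tr(p\omega\wedge p\omega)=0$, we obtain the transgression formula
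\begin{align}\label{eq:trans}
\tr(q\,dq\wedge dq)-\tr(p\,dp\wedge dp)=\tr(dp\wedge\omega)-\tr(p\,\omega\wedge\omega)=d\tr(p\omega).
\end{align}
The projection $e(z)=\varphi_z\otimes\varphi_z$ has derivatives $\partial_ve=i[R(v),e]$, so
\begin{align*}
\tr(e[\partial_ve,\partial_we])=\langle[R(v),R(w)]\varphi_z,\varphi_z\rangle=-i\sigma(v,w).
\end{align*}
The left-hand side of \eqref{eq:trans} is therefore $-im((\chi')^\ast\sigma-\sigma)$. As $\tr(p\omega)$ is bounded, we can take imaginary parts and apply Lemma \ref{lem:forms}(2).
\end{proof}

All the ingredients are now in place. Let $\chi$ be any quasi-isometry with coarse inverse $\chi'$. Neither $\cFIO(\chi)$ nor condition \eqref{eq:CS} is affected by bounded perturbations, so we may take both maps smooth and Lipschitz. The partial isometries from $P_1$ to $P_0$ on $\ell^2(\Lambda\sqcup\Lambda_\chi)$ are the operators $J_0UJ_1^\ast$ with $U$ unitary. By Lemma \ref{lem:FIO}(1), such an operator is H-continuous exactly when $U\in\cFIO(\chi)$. For $h=1/k$ with $k$ large, we arrive at the following chain:
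\begin{align*}
&\cFIO(\chi)\text{ contains a unitary}\\
&\quad\Longleftrightarrow\quad P_0\sim P_1\\
&\quad\Longleftrightarrow\quad[P_0]=[P_1]&&\text{(Proposition \ref{prop:cancel}, Lemma \ref{lem:J})}\\
&\quad\Longleftrightarrow\quad\Ind_h(P_0)=\Ind_h(P_1)&&\text{(Lemma \ref{lem:thom})}\\
&\quad\Longleftrightarrow\quad m_h[p_0]=\deg(\chi)\,m_h[p_1]&&\text{(Lemma \ref{lem:P0}, Proposition \ref{prop:P1})}\\
&\quad\Longleftrightarrow\quad\chi'\text{ is coarsely symplectic}&&\text{(Lemma \ref{lem:lines})}.
\end{align*}
Taking adjoints shows that the first statement is symmetric in $\chi$ and $\chi'$, and hence so is the last. In combination with Lemmas \ref{lem:FIO}(4) and \ref{lem:egorov}, this proves:

\begin{theorem}\label{thm:quant}
For a quasi-isometry $\chi$ of $\Xi$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\chi$ is coarsely symplectic.
\item $\FIO(\chi)$ contains a unitary operator.
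\item $\cFIO(\chi)$ contains an invertible operator.
\item There are a unitary $U$ and a constant $C$ such that $\|U^\ast G_fU-G_{f\circ\chi}\|\leq C\operatorname{Lip}(f)$ for all bounded Lipschitz functions $f$ on $\Xi$.
\end{enumerate}
\end{theorem}

The description of the automorphisms is now immediate.

\begin{theorem}\label{thm:out}
The $\ast$-automorphisms of $C^\infty(\cH)$, respectively $C(\cH)$, are exactly the conjugations by unitaries in $\FIO(\chi)$, respectively $\cFIO(\chi)$, with $\chi$ coarsely symplectic. The set $\CSp(\Xi)$ is a group under composition, and passing to the class of $\chi$ gives isomorphisms
\begin{align*}
\Out(C^\infty(\cH))\overset{\sim}{\longrightarrow}\CSp(\Xi)\overset{\sim}{\longleftarrow}\Out(C(\cH)).
\end{align*}
\end{theorem}

\begin{proof}
Such unitaries normalize the respective algebra by Lemma \ref{lem:FIO}(1) and (2). By Proposition \ref{prop:rigid} and Theorem \ref{thm:quant}, there are no other automorphisms. An automorphism determines $U$ up to a phase. By Lemma \ref{lem:FIO}(2) and (3), the class of $\chi$ thus defines a homomorphism into the group of closeness classes of quasi-isometries. Its image is $\CSp(\Xi)$ by Theorem \ref{thm:quant}. An automorphism lies in its kernel exactly when $U$ belongs to $\FIO(\mathrm{id})=C^\infty(\cH)$, respectively to $\cFIO(\mathrm{id})=C(\cH)$.
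\end{proof}

\begin{example}
Let $\chi$ be a bi-Lipschitz homeomorphism whose derivative is symplectic almost everywhere. Mollification shows that $\chi^\ast\tau-\tau$ is closed in the sense of distributions, so it equals $d\psi_0$ for a locally Lipschitz function $\psi_0$. The function $w\mapsto\psi_0(z)+c(z,w)-\psi_0(w)$ vanishes at $z$, and its gradient is uniformly bounded for $|w-z|\leq1$. This gives \eqref{eq:gen}, and summation gives \eqref{eq:CS}. Hence every bi-Lipschitz canonical transformation is quantized by a unitary that preserves $C^\infty(\cH)$, although $\chi$ need not have second derivatives.
\end{example}

\begin{example}
Testing \eqref{eq:CS} on large parallelograms shows that a linear map is coarsely symplectic only if it is symplectic. For instance, $\chi(x_1,x_2,\xi_1,\xi_2)=(2x_1,x_2/2,\xi_1,\xi_2)$ preserves volume and orientation, but $\cFIO(\chi)$ contains no invertible operator.
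\end{example}

\begin{remark}
We do not know whether every coarsely symplectic map is close to a smooth canonical transformation with bounded derivatives. The proof above does not require an answer to this question of symplectic topology.
\end{remark}

\section{Comparison with uniform Roe algebras}\label{sec:BL}

For $G=\mathbb T^{d_2}\times\ZZ^{d_3}$, the closure of the algebra of Heisenberg-smooth operators on $L^2(G)$ from \cite{FvL} is, after a partial Fourier transform, the uniform Roe algebra of $\ZZ^{d_2+d_3}$. We close by showing that no such description exists for $G=\RR^d$. The reason is an obstruction of Balian-Low type. Results of this kind for bases satisfying decay conditions can be found in \cite{GM,LT}. The version below is phrased in terms of the algebra alone.

\begin{theorem}
For every orthonormal basis of $\cH$, there is a bounded diagonal operator that does not belong to $C(\cH)$. Consequently, $C(\cH)$ is not $\ast$-isomorphic to the uniform Roe algebra of any metric space.
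\end{theorem}

\begin{proof}
Let $(e_s)_{s\in S}$ be an orthonormal basis, and suppose that all diagonal operators $D_c$, $c\in\ell^\infty(S)$, lie in $C(\cH)$. If $v_k\to0$ and $f_k,g_k$ are unit vectors, then the functionals $c\mapsto\langle(\alpha_{v_k}(D_c)-D_c)f_k,g_k\rangle$ form a weakly null sequence in $\ell^1(S)$. By Schur's theorem, they tend to zero in norm. Hence
\begin{align*}
\delta(v):=\sup_{\|c\|_\infty\leq1}\|\alpha_v(D_c)-D_c\|\to0\qquad(v\to0).
\end{align*}
By Lemma \ref{lem:median}, the vectors $Je_s$ are concentrated at the points $x(s)=\med(e_s)$. Choose $r$ such that $\|E_{x(s),r}Je_s\|^2\geq\frac12$ for all $s$. By orthonormality, at most $2\tr E_{z,r+1}$ indices $s$ satisfy $|x(s)-z|\leq1$, so $S$ is a located set.

Averaging $D_cW_vD_c^\ast$ over $c\in\mathbb T^S$ shows that $W_v$ is within $\delta(v)$ of its diagonal part. By \eqref{eq:conc} and \eqref{eq:JW}, the diagonal entries are $e^{i\sigma(v,x(s))}+o(1)$, uniformly in $s$. Therefore the unitary $\ell^2(S)\to\cH$, $\delta_s\mapsto e_s$, is H-continuous. It follows that $P_0\sim Q$ in $\cA(\Lambda\sqcup S)$, where $Q$ is the projection onto $\ell^2(S)$. By Lemma \ref{lem:thom}, $\Ind_h(P_0)=\Ind_h(Q)$ for small $h$.

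We evaluate both classes at $z=0$. The first gives $m_h\neq0$, by Lemma \ref{lem:P0}. Since $Q$ commutes with $X$ and $\beta$ has constant rank, the second gives $\sum_s\tr b(hx(s))=0$. This contradiction proves the first claim.

A uniform Roe algebra on $\ell^2(Y)$ contains the compact operators and $\ell^\infty(Y)$. As in the proof of Proposition \ref{prop:rigid}, an isomorphism onto $C(\cH)$ would be implemented by a unitary. It would carry $\ell^\infty(Y)$ onto the diagonal operators of an orthonormal basis, which we have just excluded.
\end{proof}

\end{document}
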